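\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{prob}{Problem}
\let\noi=\noindent
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\A{\mathbb{A}}
\def\OO{\mathcal{O}}
\def\bb{\mathfrak{b}}
\title{ON THE LIFTING OF NON-NEGATIVE POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real projective variety $X\subset\PP^n$ has the \textbf{Lifting Property} if every form which is non-negative on $X$ is the restriction of a form which is non-negative everywhere. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn have asked for a classification of the pairs of varieties for which such liftings exist. We solve this problem for hypersurfaces of $\PP^n$, in every dimension and with arbitrary singularities. Apart from hyperplanes, exactly five quadrics have the Lifting Property. The ruled quadric surface and the quadric cone are among them, and the sphere is not. We also treat the affine problem, in arbitrary codimension. If all the non-negative polynomials on an affine variety extend to non-negative polynomials, then its real singular locus has dimension at most one. They all extend from $X\times\A^2$ if and only if $X$ is non-singular.
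\end{abstract}

\section{Introduction}

Varieties are reduced and defined over $\R$, and they may be reducible. A variety $X$ is \textbf{totally real} if $X(\R)$ is Zariski dense in $X$. It is non-singular if it has no singular point, real or complex. We write $I(X)$ for the ideal of $X$ and $|x|$ for the Euclidean norm.

A polynomial which is non-negative on $\R^n$ is non-negative on every subvariety. This paper is about the converse: can a polynomial which is non-negative on $X$ be made non-negative everywhere by adding an element of $I(X)$? There is a projective and an affine version of the question.

\begin{deft}
Let $X\subset\PP^n$ be a variety and $f$ a real form of even degree, non-negative on $X(\R)$. A \textbf{lifting} of $f$ is a form $F$ of the same degree such that $F-f\in I(X)$ and $F\geq0$ on $\R^{n+1}$. We say that $X$ has the \textbf{Lifting Property} if every such $f$ has a lifting.
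\end{deft}

\begin{deft}
A variety $X\subset\A^n$ has the \textbf{Extension Property} if, for every polynomial $f\geq0$ on $X(\R)$, there is a polynomial $F\geq 0$ on $\R^n$ with $F-f\in I(X)$.
\end{deft}

Sums of squares can always be lifted or extended. Thus the question concerns the non-negative polynomials which are not sums of squares modulo $I(X)$. The following problem is Question 7.3 of \cite{BBK}.

\begin{prob}\label{pb}
Determine the pairs $X\subset Y$ of totally real varieties such that every non-negative polynomial on $X$ is the restriction of a non-negative polynomial on $Y$.
\end{prob}

The earlier results concern low dimension or low degree. Scheiderer \cite{Sch} proved the Extension Property for non-singular curves, and liftings from curves are studied in \cite{BBK}. Fernando \cite{Fer} classified the analytic germs in $\R^3$ with the analogous property: they are those on which every non-negative function is a sum of squares. A quadratic form has a lifting exactly when it is a sum of squares modulo $I(X)$, and this case is governed by the following theorem.

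\begin{thm}\label{BSV} \textnormal{(Blekherman--Smith--Velasco \cite{BSV})}
Let $X\subset\PP^n$ be irreducible, totally real and not contained in a hyperplane. Every quadratic form non-negative on $X(\R)$ is a sum of squares modulo $I(X)$ if and only if $\deg X=1+\operatorname{codim}X$.
\end{thm}

For a quadric $X$ this is a form of Finsler's lemma, also known as the S-lemma with equality. Our first result settles Problem \ref{pb} for hypersurfaces of $Y=\PP^n$. In particular, it says for which quadrics Finsler's lemma remains true in all degrees.

\begin{thm}\label{th:proj}
A totally real hypersurface $X\subset\PP^n$ has the Lifting Property if and only if it is a hyperplane or, in suitable real coordinates, one of the following:

(1) $x_0x_1=0$, in $\PP^1$ or in $\PP^2$;

(2) $x_0x_1=x_2^2$, in $\PP^2$ or in $\PP^3$;

(3) $x_0x_1=x_2x_3$, in $\PP^3$.

\noi On every other totally real hypersurface there is a non-negative form of degree $2$ or $4$ without a lifting.
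\end{thm}

Our second result holds in any dimension and codimension.

\begin{thm}\label{th:aff}
Let $X\subset\A^n$ be a totally real variety.

(1) If $X$ is non-singular, it has the Extension Property.

(2) If $X$ has the Extension Property, the set of its real singular points has dimension at most $1$.

(3) $X\times\A^2\subset\A^{n+2}$ has the Extension Property if and only if $X$ is non-singular.
\end{thm}

Part (1) is a short application of infinitesimal lifting and may be known to specialists. The substance of the theorem is in (2) and (3). We do not solve Problem \ref{pb} for arbitrary pairs. Remark \ref{rk:left} lists the irreducible subvarieties of $\PP^n$ for which it stays open.

In \S\ref{sec:loc} we record the two elementary facts used to construct liftings and to rule them out.

In \S\ref{sec:aff} we prove Theorem \ref{th:aff}. For (2) we build a real surface in $X$ whose complexification meets the singular locus along a pair of imaginary curves.

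\S\ref{sec:pos} deals with the five quadrics. For the two surfaces, we blow up the real zeroes of $f$, attach an ideal to the resulting infinitely near points, and deduce the vanishing of its cohomology from the connectedness of a divisor.

In \S\ref{sec:neg} we give a form without a lifting on each of the other hypersurfaces.

\section{Local conditions}\label{sec:loc}

The letters $c,c'$ in estimates denote positive constants, which may change from line to line.

\begin{lem}\label{lem:dom}
Let $S\subset\R^n$ be a closed semi-algebraic set and $b,\sigma$ polynomials with $\sigma\geq0$. Assume that each zero of $\sigma$ in $S$ has a neighbourhood in $S$ on which $b\geq-c\sigma$ for some $c$. Then $b+C(1+|x|^2)^L\sigma\geq0$ on $S$ for large $C,L$.

If $S$ is a cone and $b,\sigma$ are forms of the same degree, it suffices to make the assumption at the zeroes other than $0$, and we may take $L=0$.
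\end{lem}

\noi Proof : The function $\max(0,-b/\sigma)$, extended by $0$ to the zeroes of $\sigma$, is semi-algebraic and locally bounded on $S$. Its supremum over $|x|\leq r$ is a finite semi-algebraic function of $r$, so it grows at most polynomially. For forms, restrict to the unit sphere. $\Box$

\begin{lem}\label{lem:gl} \textnormal{(Glaeser's inequality)}
If a polynomial $F$ is non-negative on $\R^n$, then $|\nabla F|^2\leq cF$ on every bounded set. In particular, $\nabla F$ vanishes at the real zeroes of $F$.
\end{lem}

\noi Proof : For bounded $x$ and $h$ we have $0\leq F(x+h)\leq F(x)+\nabla F(x)\cdot h+c|h|^2$, with $c\geq1$. Take $h=-\nabla F(x)/2c$. $\Box$

\section{The case when $X$ is affine}\label{sec:aff}

In this section $q_1,\dots,q_k$ are generators of $I(X)$. For $z\in X(\R)$, we denote by $T_z$ the Zariski tangent space, that is, the orthogonal complement of the vectors $\nabla q_\alpha(z)$.

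\subsection{$X$ is non-singular}

The $\R$-algebra $\R[x]/I(X)$ is smooth, so the surjection $\R[x]/I(X)^2\to\R[x]/I(X)$ has a section which is a ring homomorphism. Hence there are polynomials $r=(r_1,\dots,r_n)$ with $r_i\equiv x_i$ modulo $I(X)$ and $q_\alpha(r)\in I(X)^2$ for all $\alpha$.

Put $\sigma=\sum q_\alpha^2$. Near a real point of $X$ we have $q_\alpha(r(x))=O(\sigma(x))$. Since $X$ is non-singular, $r(x)$ lies at distance $O(\sigma(x))$ from $X(\R)$. If $f\geq0$ on $X(\R)$, it follows that $f(r(x))\geq-c\sigma(x)$ near that point. As $f(r)\equiv f$ modulo $I(X)$, Lemma \ref{lem:dom} proves Theorem \ref{th:aff} (1).

\subsection{$X$ is singular along a real surface}

Assume that the set of real singular points has dimension at least $2$. It then contains the image of a Nash immersion $s:U\to\R^n$, where $U\subset\R^2$ is open, semi-algebraic and non-empty.

\begin{lem}\label{lem:wing}
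After translations of $\R^2$ and $\R^n$, there are analytic germs $z,\nu:(\R^2,0)\to\R^n$ and an integer $N\geq1$ such that:

(a) $z$ is an immersion with values in $X(\R)$, $z(0)=0$, and $|\nu|=1$;

(b) $|w|^N\,|\nu(w)\cdot(x-z(w))|\leq|x-z(w)|^2$ for all $x\in X(\R)$;

(c) each germ $\nabla q_\alpha(z(w))\cdot\nu(w)$ is divisible by $w_1^2+w_2^2$.
\end{lem}

\noi Proof : Let $w\in U$ and $0<t<1$. The points near which $X(\R)$ is a $C^2$ manifold are dense in $X(\R)$. Choose such a point $z$ with $|z-s(w)|<t$. If $z$ is close enough to $s(w)$, the dimension of this manifold is at most the local dimension of $X$ at $s(w)$. The latter is smaller than $\dim T_{s(w)}$, because $s(w)$ is singular. So some unit vector $\nu\in T_{s(w)}$ is normal to $X(\R)$ at $z$. There is then $\kappa\in(0,1)$ with
\begin{equation}\label{eq:reach}
\kappa\,|\nu\cdot(x-z)|\leq|x-z|^2\quad\mbox{for all }x\in X(\R).
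\end{equation}
This follows from Taylor's formula for $x$ near $z$, and from the Cauchy--Schwarz inequality for the other $x$.

By semi-algebraic choice, we may take $z,\nu,\kappa$ to be semi-algebraic functions of $(w,t)$. They are bounded after shrinking $U$. We now use Puiseux's theorem with parameters \cite{Paw}: for a bounded semi-algebraic map $\psi$ on $U\times(0,1)$, there are $w_0\in U$ and $p\geq1$ such that $\psi(w,\tau^p)$ agrees, for $w$ near $w_0$ and small $\tau>0$, with a map analytic near $(w_0,0)$. Translating, assume that $w_0=0$ and $s(0)=0$. We obtain analytic germs $z(w,\tau)$, $\nu(w,\tau)$, $\kappa(w,\tau)$ with $z(w,0)=s(w)$ and $\nu(w,0)\in T_{s(w)}$. In particular, $\nabla q_\alpha(z(w,\tau))\cdot\nu(w,\tau)$ is divisible by $\tau$.

Substitute $\tau=w_1^2+w_2^2$. This gives (c). It gives (a), since $z=s(w)+O(|w|^2)$. The analytic germ $\kappa$ is now positive for $w\neq0$, so $\kappa\geq|w|^N$ for some $N$ by the {\L}ojasiewicz inequality. Thus (\ref{eq:reach}) gives (b). $\Box$
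\medskip

Let $x\mapsto w(x)$ be an analytic left inverse of $z$ near the origin, and put
$$
\varphi(x)=|x-z(w)|^2+w_1^N\,\nu(w)\cdot(x-z(w)),\qquad w=w(x).
$$
By (b), $\varphi\geq0$ on $X(\R)$ near $0$. Applying (b) to the points $x=z(w')$, we see that $\nu(w)$ is orthogonal to the image of $dz(w)$. Hence
$$
\varphi(z(w))=0,\qquad\nabla\varphi(z(w))=w_1^N\nu(w).
$$
Let $f$ be the sum of $C|x|^{2N+2}$ and the Taylor polynomial of $\varphi$ of degree $2N+1$. For large $C$, we have $f\geq\varphi$ on a small ball and $f\geq0$ outside it. So $f\geq0$ on $X(\R)$.

Suppose that $F=f+\sum g_\alpha q_\alpha$ is non-negative on $\R^n$. We have $F(z(w))=O(|w|^{2N+2})$, so $\nabla F(z(w))=O(|w|^{N+1})$ by Lemma \ref{lem:gl}. On the other hand, (c) gives
$$
\nabla F(z(w))\cdot\nu(w)=w_1^N+(w_1^2+w_2^2)G(w)+O(|w|^{2N+1})
$$
with $G$ analytic. Comparing the terms of degree $N$, we find that $w_1^2+w_2^2$ divides $w_1^N$. This contradiction proves Theorem \ref{th:aff} (2).

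\subsection{All the singular points of $X$ are imaginary}

We prove Theorem \ref{th:aff} (3). Put $X'=X\times\A^2$. If $X$ is non-singular, apply (1) to $X'$. If $X$ has a real singular point, apply (2) to $X'$. It remains to show that $X'$ does not have the Extension Property when $X$ has a singular point $P$ but no real one.

Let $X_0$ be a component of $X$ through $P$. It is totally real, hence geometrically irreducible, and it has positive dimension. Resolve the singularities of its projective closure. By Bertini's theorem, applied to hypersurfaces of large degree through three given points, the resolution contains a non-singular, geometrically irreducible real curve passing through a real point of $X_0$, a point over $P$, and the conjugate of the latter.

Let $\Gamma$ be the part of this curve lying over $X$. The map $\Gamma\to X$ is finite, and it is an injective immersion outside a finite set. Choose $w_1\in\R[\Gamma]$ which separates the points of that set and has non-zero differential at each of them, and put $w_2=0$. This embeds $\Gamma$ as a closed non-singular curve $Z\subset X'$. It is totally real and contains a singular point $P'$ of $X'$.

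The module $I(Z)/I(Z)^2$ is projective over the Dedekind domain $\R[Z]$. Let $M$ be the image of $I(X')$ in it, and $M'$ the saturation of $M$. Then $M'$ is a direct summand of rank $e=\operatorname{codim}X_0$. At a point of $Z$ where $X'$ is non-singular, the differentials $dq_\alpha$ span a space of dimension $e$, so $M=M'$ there. At $P'$ they span a smaller space. Hence $M\neq M'$.

Take $b\in I(Z)$ whose class lies in $M'\setminus M$. Let $\sigma$ be the sum of the squares of a set of generators of $I(Z)$. Near each real point of $Z$ we have $b\in I(X')+I(Z)^2$, so $|b|\leq c\sigma$ on $X'(\R)$. By Lemma \ref{lem:dom}, some $f\equiv b$ modulo $I(Z)^2$ is non-negative on $X'(\R)$.

A non-negative extension $F$ of $f$ would vanish on $Z(\R)$ together with its gradient. As $Z$ is non-singular and totally real, this means $F\in I(Z)^2$. Then the class of $b$ would lie in $M$, contrary to its choice. Theorem \ref{th:aff} is proved.

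\section{The case when $X$ is one of the five quadrics}\label{sec:pos}

For a hyperplane, compose $f$ with a linear projection. Now let $X=\{q=0\}$ be one of the quadrics of Theorem \ref{th:proj}, and let $f$ be a form of degree $2d$, non-negative on $X(\R)$. We may assume that $d\geq1$ and that $f\notin I(X)$.

\subsection{$X$ has dimension at most 1}

For the two points, $f\equiv ax_0^{2d}+bx_1^{2d}$ with $a,b\geq0$. For the curves, recall that a non-negative binary form equals $h\bar h$ for a complex form $h$. On the conic, $f$ becomes a binary form of degree $4d$, and $h$ comes from a ternary form of degree $d$. On the pair of lines we obtain two binary forms $h_0,h_1$. After multiplying one of them by a constant of modulus $1$, they agree at the common point, so they come from one ternary form. In both cases $f\equiv h\bar h$ modulo $q$.

\subsection{The ideal attached to $f$}

\textbf{For the rest of this section, $X\subset\PP^3$ is the ruled quadric or the cone.} By Theorem \ref{BSV} we may assume $d\geq2$. By Lemma \ref{lem:dom}, with $\sigma=q^2|x|^{2d-4}$, it is enough to find a real form $g$ of degree $2d-2$ such that
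\begin{equation}\label{eq:goal}
f+qg\geq-cq^2\quad\mbox{near each point of }X(\R),
\end{equation}
the inequality being read in an affine chart of $\PP^3(\R)$.

If $X$ is the ruled quadric, put $S=X=\PP^1\times\PP^1$ and $E=0$. If $X$ is the cone, let $S\to X$ be the blowing up of the vertex $o$ and $E$ the exceptional curve. Then $S$ is the Hirzebruch surface with $E^2=-2$. Let $H$ be the hyperplane class. We work with the complex surface $S$ and its conjugation, and we use the following standard facts.

(i) $K_S=-2H$ and $H^1(S,\OO_S)=0$. The sections of $\OO_S(kH)$ are the restrictions of the forms of degree $k$.

(ii) The group $\operatorname{Pic}S$ is free, and conjugation acts trivially on it.

(iii) An effective divisor not having $E$ as a component moves in a linear system without base points.

(iv) An irreducible curve which is neither $E$ nor a line of $X$ meets every irreducible curve other than $E$.

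Since $f$ does not change sign on $S(\R)$, it has even order along each curve with infinitely many real points. We can therefore write
\begin{equation}\label{eq:div}
\operatorname{div}_S(f)=2mE+2P+C.
\end{equation}
Here $P$ and $C$ are real effective divisors not having $E$ as a component, $C$ is reduced, and $C(\R)$ is finite. We put $m=0$ if $E=0$.

Suppose that no irreducible component of $C$ is invariant under conjugation, so that $C=\Gamma+\bar\Gamma$. By (ii), $mE+P+\Gamma$ has class $dH$. It is then the divisor of a complex form $h$ of degree $d$, and a positive multiple of $h\bar h$ is a lifting of $f$. So we may assume that $C$ has an invariant irreducible component $C_0$. It has finitely many real points, so it is not a line, and (iv) applies to it.

A real curve on a non-singular surface which has finitely many real points has even multiplicity at each of them, because its local equation does not change sign. Blow up the real points of $C$, then the real points of its strict transform, and so on. Only singular points of the curve are blown up, so the process stops. We obtain $\pi:\tilde S\to S$ such that the strict transform $\tilde C$ has no real point.

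Let $E_i$ be the total transforms in $\tilde S$ of the exceptional curves, and $m_i\geq2$ the multiplicities at the corresponding centers. Then
$$
\pi^*C=\tilde C+\sum m_iE_i,\qquad K_{\tilde S}=\pi^*K_S+\sum E_i.
$$
Let $R$ be the reduced inverse image of the set of real points of $S$ at which $C$ has multiplicity at least $4$. We have
\begin{equation}\label{eq:R}
R\leq\sum\left(\frac{m_i}2-1\right)E_i.
\end{equation}

\begin{deft}
Let $B$ be the effective divisor $\pi^*(2mE+P)+\sum(m_i-1)E_i-R$. We denote by $\bb\subset\OO_X$ the direct image of $\OO_{\tilde S}(-B)$.
\end{deft}

The conditions $\sum(m_i-1)E_i$ are the classical conditions of adjunction. We have relaxed them by $R$ in order to obtain a connected divisor in the next proof. We use the same letter $\bb$ for the associated analytic sheaf.

\begin{lem}\label{lem:van}
We have $H^1(X,\bb(2d-2))=0$.
\end{lem}

\noi Proof : Let $P_1$ be a general member of $|P|$. By (iii), it is reduced, avoids the centers of $\pi$, and has no component in common with $C+E$. We claim that the reduced divisor
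$$
D=\tilde C+R+\pi^*P_1
$$
is connected.

By (iv), each component of $C$ other than $C_0$ meets $C_0$ at some point $x$. If $x$ is not real, the two strict transforms still meet. If $x$ is real, then $C_0$ and $C-C_0$ both have positive even multiplicity at $x$. So the connected set $\pi^{-1}(x)$ lies in $R$, and it joins the two strict transforms. Each connected component of $R$ meets $\tilde C$, and each component of $P_1$ meets $C_0$ away from the centers. This proves the claim.

Since $H^0(\OO_D)=\C$ and $H^1(\OO_{\tilde S})=0$, we have $H^1(\OO_{\tilde S}(-D))=0$. By Serre duality, $H^1(\OO_{\tilde S}(K_{\tilde S}+D))=0$. By (i) and (\ref{eq:div}),
$$
K_{\tilde S}+D\sim(2d-2)\pi^*H-B.
$$
The Leray spectral sequence embeds $H^1(X,\bb(2d-2))$ into the $H^1$ of this divisor. $\Box$

\begin{lem}\label{lem:small}
Let $\delta$ be a real analytic section of $\bb$ near a real point of $X$. Then $|\delta|\leq c\sqrt f$ on $X(\R)$ near that point.

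If the point is $o$ and $m\geq1$, then $\delta$ vanishes to order at least $2$ at $o$, and $|\delta|\leq c|x|\sqrt f$ on $X(\R)$, where $x$ denotes affine coordinates centered at $o$.
\end{lem}

\noi Proof : By (\ref{eq:div}) and (\ref{eq:R}), the divisor of $\delta^2/f$ on $\tilde S$ is at least $2m\pi^*E-\tilde C$. As $\tilde C$ has no real point, $\delta^2/f$ is regular at the real points of $\tilde S$ where $\delta$ is defined. Near the real points over $o$, the divisor of $|x|^2$ is $2\pi^*E$, so $\delta^2/(|x|^2f)$ is regular there if $m\geq1$. The two estimates follow, because $\tilde S(\R)\to X(\R)$ is proper and surjective. Finally, a function on the cone which has order at least $2$ along $E$ lies in the square of the maximal ideal of $o$. $\Box$

\begin{lem}\label{lem:jac}
Near a non-singular point of $X$, the function $f|_X$ and its first derivatives on $X$ belong to $\bb$.
\end{lem}

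\noi Proof : Locally $f=p^2u$, where $p$ and $u$ are equations of $P$ and $C$. Let $s,t$ be local coordinates on $X$. It suffices to show that $u$, $\partial_su$ and $\partial_tu$ vanish on $\sum(m_i-1)E_i$. This is clear for $u$. Consider the form
$$
\frac{\partial_su}{u}\,ds\wedge dt=\frac{du}{u}\wedge dt.
$$
Along an exceptional curve of $\pi$, the form $du/u$ has a logarithmic pole and $t$ is constant. So the right hand side has no pole along such a curve. The divisor of $ds\wedge dt$ is $\sum E_i$, which gives the assertion for $\partial_su$. The case of $\partial_tu$ is symmetric. $\Box$

\subsection{Construction of the lifting}

Let us call a local holomorphic section $g$ of $\OO_X(2d-2)$ \textbf{adapted} if, at the non-singular points of $X$, the four components of $\nabla f+g\nabla q$ belong to $\bb(2d-1)$. At such points $\nabla q\neq0$, so two adapted sections differ there by a section of $\bb(2d-2)$.

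On the open set $\partial_jq\neq0$ of $X$, the section $g_j=-\partial_jf/\partial_jq$ is adapted. Indeed, the components of $\nabla f+g_j\nabla q$ are derivatives of $f$ along vector fields tangent to the affine cone over $X$. They are therefore combinations of $f$ and of its derivatives on $X$, and Lemma \ref{lem:jac} applies.

We also need an adapted section $g_o$ near the vertex, if there is one. If $m=0$, then $f(o)>0$ and $\bb=\OO_X$ near $o$, and we take $g_o=0$. If $m\geq1$ we use the following lemma. It is the theorem of Fernando and Ruiz \cite{FR} that a non-negative germ on the cone is a sum of two squares, with control of the divisor.

\begin{lem}\label{lem:vertex}
Assume $m\geq1$. In an affine chart centered at $o$, there are a holomorphic germ $a$ and a real analytic germ $g_o$ such that $f+qg_o=a\bar a$, and $g_o$ is adapted.
\end{lem}

\noi Proof : No analytic branch at $o$ of the image of $C$ is invariant under conjugation, since an invariant branch has infinitely many real points. So $C=\Gamma+\bar\Gamma$ in a neighbourhood of $E$. The divisor (\ref{eq:div}) has degree $0$ on $E$, and it is the sum of $mE+P+\Gamma$ and its conjugate. Hence $mE+P+\Gamma$ has degree $0$ on $E$. As the singularity $o$ is rational, this is the divisor of a holomorphic germ $a$ on $X$.

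The quotient $f/a\bar a$ is a real unit, which is positive. Absorbing its square root, we may assume $f=a\bar a$ on $X$. Extend $a$ to the ambient space and define $g_o$ by $f+qg_o=a\bar a$. On $X$, the components of $\nabla f+g_o\nabla q$ lie in the ideal $(a,\bar a)$, hence in the ideal of $P$. On a small punctured neighbourhood of $o$, this last ideal is $\bb$. $\Box$
\medskip

The $g_j$ and $g_o$ glue to a global section of $(\OO_X/\bb)(2d-2)$, invariant under conjugation. By Lemma \ref{lem:van} and GAGA, it comes from a form $g$ of degree $2d-2$. Replacing $g$ by its real part, we may assume that $g$ is real. Put $F=f+qg$. We check (\ref{eq:goal}). For a real point $x$ of the chart, let $x'$ be a nearest point of $X(\R)$.
\smallskip

\noi 1. Near a non-singular point we have $|x-x'|\leq c|q(x)|$. Since $g$ is adapted, Lemma \ref{lem:small} gives $|\nabla F(x')|\leq c\sqrt{f(x')}$. By Taylor's formula,
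$$
F(x)\geq f(x')-c\sqrt{f(x')}\,|q(x)|-cq(x)^2\geq-c'q(x)^2.
$$

\noi 2. Near $o$, if $m=0$, we have $F>0$.
\smallskip

\noi 3. Near $o$, if $m\geq1$, we have $F=|a|^2+q\delta$, where $\delta=g-g_o$ restricts to a section of $\bb$. Take coordinates in which $q=x_1^2+x_2^2-x_3^2$. Then $|x'|\leq|x|$ and $|x|\,|x-x'|\leq|q(x)|$. By Lemma \ref{lem:small}, $\nabla\delta=O(|x|)$ and $|\delta(x')|\leq c|x|\,|a(x')|$. As $a$ is Lipschitz,
$$
|\delta(x)|\leq c|x|\,|a(x')|+c|x|\,|x-x'|\leq c'\left(|a(x)|+|q(x)|\right).
$$
Hence $F\geq|a|^2-c'|q|\,|a|-c'q^2\geq-cq^2$.
\smallskip

Thus all five quadrics have the Lifting Property.

\section{The case when $X$ is any other hypersurface}\label{sec:neg}

If $\deg X\geq3$, choose a unit vector $p$ which does not represent a point of $X$. For small $\epsilon>0$, the form $|x|^2-(1+\epsilon)(p\cdot x)^2$ is positive on $X(\R)$ and negative at $p$. It has no lifting, because $I(X)$ contains no non-zero quadratic form.

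So let $X=\{q=0\}$ be a quadric. As $X$ is totally real, $q$ is indefinite. After a change of sign, it has signature $(r_+,r_-)$ with $r_+\geq r_-\geq1$, and a kernel of dimension $r_0$. The five quadrics of \S\ref{sec:pos} are those for which $(r_+,r_-,r_0)$ is one of
$$
(1,1,0),\quad(1,1,1),\quad(2,1,0),\quad(2,1,1),\quad(2,2,0).
$$
Three cases are left: $r_+\geq3$; $r_0\geq2$; and $(r_+,r_-,r_0)=(2,2,1)$.

\subsection{$X$ contains a sphere}

We begin with the sphere itself, written as $q=u^2+v^2-st$. Put $\zeta=u+iv$.

\begin{prop}\label{prop:sphere}
The quartic
$$
f=s^2(s-7t)^2+36st^3-12(s-7t)(u^3-3uv^2)
$$
is non-negative on the sphere and has no lifting.
\end{prop}

\noi Proof : On the sphere we have $s^2f=|s^2(s-7t)-6\zeta^3|^2$, so $f\geq0$. Consider the points $z_\rho=(u,v,s,t)=(\rho,0,\rho^2,1)$. The form $f$ vanishes at $z_0$, and at $z_\rho$ for the roots $\rho=3,-1,-2$ of $\rho^3-7\rho=6$.

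Suppose that $F=f+qg$ is a lifting. Averaging over the rotations of order $3$ in $\zeta$, we may assume that $g$ is a linear combination of $s^2$, $st$, $t^2$ and $u^2+v^2$. Then $g(z_\rho)$ is a polynomial of degree at most $2$ in $\rho^2$.

By Lemma \ref{lem:gl}, $\nabla F$ vanishes at the four points. For $\rho=3,-1,-2$, the equation $\partial_uF=0$ reads $-36(\rho^2-7)\rho^2+2\rho\,g(z_\rho)=0$, so $g(z_\rho)=108$. The three values of $\rho^2$ are distinct, hence $g(z_0)=108$. But the equation $\partial_sF(z_0)=0$ gives $g(z_0)=36$, a contradiction. $\Box$

\begin{rek}
For $t=1$ we have $f=|\bar\zeta(\zeta^3-6)-7\zeta^2|^2$ on the sphere. Its ten zeroes are the images produced by a gravitational lens with three equal masses, a configuration due to Mao, Petters and Witt \cite{MPW}. The argument of \S\ref{sec:pos} breaks down at fact (ii), because conjugation exchanges the two rulings of the sphere.
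\end{rek}

Now let $r_+\geq3$. Write $q=q_0(x)+q_1(y)$, where $x=(u,v,s,t)$ and $q_0$ is the equation of the sphere. The sphere is non-singular and $f$ is locally Lipschitz, so $f(x)\geq-c\,|q_0(x)|\,|x|^2$ on $\R^4$. On $X$ we have $|q_0(x)|=|q_1(y)|\leq c|y|^2$. Therefore $f(x)+C|x|^2|y|^2$ is non-negative on $X(\R)$ for large $C$. Setting $y=0$ in a lifting of this quartic would contradict Proposition \ref{prop:sphere}.

\subsection{The vertex of $X$ contains a line}

The case $r_0\geq2$ is contained in the following proposition.

\begin{prop}\label{prop:cone}
Let $X'\subsetneq\PP^k$ be a non-empty totally real variety, not contained in a hyperplane. Let $X\subset\PP^{k+2}$ be the cone defined by the same equations, with two more variables $w_1,w_2$. Then some quartic which is non-negative on $X(\R)$ has no lifting.
\end{prop}

\noi Proof : Choose coordinates such that $z=(1,0,\dots,0)$ is a non-singular point of $X'$, with tangent space contained in $x_k=0$. Put
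$$
\sigma=(w_1^2+w_2^2-x_0^2)^2+(x_1^2+\dots+x_k^2)(|x|^2+|w|^2).
$$
The real zero set of $\sigma$ is the circle $Z$ of the points $(z,\cos\theta,\sin\theta)$. Near $Z$ we have $|x_k|\leq c(x_1^2+\dots+x_k^2)$ on $X(\R)$. By Lemma \ref{lem:dom}, $f=x_kw_1^3+C\sigma$ is non-negative on $X(\R)$ for large $C$.

Suppose that $F=f+\sum q_\alpha(x)g_\alpha(x,w)$ is a lifting, where the $q_\alpha$ are homogeneous generators of $I(X')$. These have degree at least $2$, so the $g_\alpha$ have degree at most $2$. The vanishing of $\partial F/\partial x_k$ on $Z$ gives
$$
\cos^3\theta+\sum\frac{\partial q_\alpha}{\partial x_k}(z)\,g_\alpha(z,\cos\theta,\sin\theta)=0.
$$
This is impossible, since $\cos^3\theta$ is a trigonometric polynomial of degree $3$. $\Box$

\subsection{$X$ is the cone over the ruled quadric}

Here we adapt Hilbert's method of perturbing a sum of squares, in the version of Robinson which uses the vertices of a cube (see \cite{Rez}). In the variables $w,h_1,h_2,h_3,y$, the form
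$$
q=y\,(y-3h_1+h_2+h_3)+2(h_1-h_2)(w-h_3)
$$
has signature $(2,2)$, and its kernel is spanned by $(2,1,1,2,0)$. Let $\sigma$ be the sum of the squares of the five forms
\begin{equation}\label{eq:five}
h_i(h_i-w)\quad(i=1,2,3),\qquad yh_3,\qquad y\,(w-h_1-h_2).
\end{equation}
These have no common zero on $X$ with $w=0$, so we work in the chart $w=1$, with coordinates $(h,y)$. Put $e_1=(1,0,0)$ and $e_2=(0,1,0)$. We have
$$
q(e_1,y)=(y-1)(y-2),\qquad q(e_2,y)=(y-1)(y+2).
$$
Thus the zero set $Z$ of $\sigma$ on $X(\R)$ consists of ten points:
$$
(h,0)\mbox{ for }h\in\{0,1\}^3\setminus\{e_1,e_2\},\qquad(e_1,1),\ (e_1,2),\ (e_2,1),\ (e_2,-2).
$$
None of them is the vertex of $X$. At each of them, $dq$ and the differentials of the forms (\ref{eq:five}) span the cotangent space. So, on $X(\R)$ near $Z$, the function $\sigma$ is at least a positive multiple of the square of the distance to $Z$. Let $z_1=((1,1,1),0)$.

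\begin{lem}\label{lem:CB}
If a polynomial $g$ of degree at most $2$ vanishes on $Z\setminus\{z_1\}$, then $g(z_1)=0$.
\end{lem}

\noi Proof : Let $\gamma$ be the coefficient of $y^2$ in $g$. Then $g(e_1,y)=\gamma(y-1)(y-2)$ and $g(e_2,y)=\gamma(y-1)(y+2)$, so $g(e_1,0)+g(e_2,0)=0$. Now use the identity $\sum_{h\in\{0,1\}^3}(-1)^{h_1+h_2+h_3}g(h,0)=0$, which holds because $\deg g\leq2$. $\Box$
\medskip

Put $b=yh_1h_2h_3$. At each point of $Z\setminus\{z_1\}$, at least two of the four factors vanish. At $z_1$ we have $db=dy=-dq$. Therefore $b|_X$ vanishes to order at least $2$ at all ten points. By Lemma \ref{lem:dom}, $f=b+C\sigma$ is non-negative on $X(\R)$ for large $C$.

If $f+qg$ is a lifting, then $db+g\,dq=0$ on $Z$. So $g=0$ on $Z\setminus\{z_1\}$ and $g(z_1)=1$, contrary to Lemma \ref{lem:CB}. The list of cases is now exhausted, and Theorem \ref{th:proj} follows.

\begin{rek}\label{rk:left}
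Let $X\subset\PP^n$ be irreducible and totally real, of any codimension. The Lifting Property is unchanged if $\PP^n$ is replaced by the linear span of $X$, and by Theorem \ref{BSV} it forces $X$ to have minimal degree. A complete intersection of minimal degree is a linear space or a quadric, so Theorem \ref{th:proj} decides all irreducible complete intersections. Rational normal curves have the property, by the argument given for the conic, and Proposition \ref{prop:cone} excludes the non-linear cones whose vertex contains a line.

The irreducible varieties which we leave undecided are the Veronese surface, the cone over it in $\PP^6$, and the rational normal scrolls of dimension at least $2$ and degree at least $3$ with at most one singular point.
\end{rek}

\end{document}
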